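# Folk Theorems with Private Observation Lags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players in a long-run relationship often learn of each other's actions late, at private random times, or never. Fudenberg, Ishii and Kominers (2014) prove a folk theorem for two such players. They leave open whether it holds for more players, and how fast lags may grow with patience. We answer the first question in their model, and the second exactly when signals are free of noise. With almost-perfect signals, the minmax folk theorem holds for any number of players. With exact signals, it holds in every game if and only if $(1-\delta)D^*\to0$. Here $\delta$ is the discount factor and $D^*$ is the least integer $D$ with $D\Pr(\text{lag}<D)\ge1$ for every player. In particular, geometric lags may have any mean of order $o((1-\delta)^{-2})$. The equilibria are sequential and use neither cheap talk nor public randomization.

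## 1 Introduction

A player in a repeated game cooperates because others will react to what she does. Standard models assume that news of her action arrives at the end of the period. In many applications it arrives later, and nobody knows when it reaches anybody else. We study which payoffs can be sustained when this is so.

For example, consider several firms that tacitly keep prices high. A secret discount becomes known to a rival only when a customer happens to show that rival an old invoice. One firm may learn of it within a week, another after a year, and a third never. If the first retaliates, the others may mistake the retaliation for the original offense. A firm that has heard nothing cannot tell whether the others are still cooperating.

Fudenberg, Ishii and Kominers (2014), henceforth FIK, introduced this model. Their folk theorem without communication covers two players, almost-perfect signals, and a fixed lag distribution under which signals are rarely lost. Two questions remain. Does the folk theorem hold with more players? And how quickly can lags lengthen as players become patient?

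Our first main result (Theorem 1) is the folk theorem for any number of players. Every payoff in the interior of the feasible and individually rational set is a sequential equilibrium payoff if signals are almost perfect and $\mathbb E[\delta^{L+1}]$ is close to one, where $L$ is the lag. Individual rationality is defined by the mixed minmax.

Our second main result (Theorems 2 and 3) is the exact boundary when signals are correct whenever they arrive. What matters is the *detection time* $D^*$, roughly the time until a persistent deviation is first seen. The typical lag can be much longer.

| Lag distribution | Order of $D^*$ | The folk theorem holds if and only if |
|---|---|---|
| Constant, equal to $L\ge1$ | $L$ | $(1-\delta)L\to0$ |
| Zero with probability $q$, otherwise infinite | $1/q$ | $(1-\delta)/q\to0$ |
| Geometric with mean $\mu\ge1$ | $\sqrt\mu$ | $(1-\delta)^2\mu\to0$ |

Thus cooperation can survive when almost every signal is lost, or arrives too late to matter.

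Both constructions have two parts. The first part, which they share, reduces the repeated game to a finite block in which each player receives a transfer based on all her opponents' private records. The opponents convey these records through their actions. The reduction needs only that $(1-\delta)D^*$ be below a constant, which is what makes the boundary exact.

The second part is the design of the block. With noisy signals, we add fictitious players who subsidize underplayed actions. Any equilibrium of the enlarged game then follows a prescribed protocol exactly at all ordinary histories. With exact but scarce signals, players thin their evidence to a common rate. A player punishes only after collecting so much evidence that the others have probably seen some of it too.

### 1.1 Related Work

First, this paper contributes to the literature on delayed monitoring. Abreu, Milgrom and Pearce (1991) study public delays. Kinateder (2009) proves a folk theorem for fixed, heterogeneous delays, and Berwanger and van den Bogaard (2015) study bounded delays in games on graphs. FIK is the closest paper. Besides their two-player theorem, they treat lagged public signals with cheap talk. Like them, we use Ellison's (1994) division of a game into threads.

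Our work also relates to extensions of the folk theorem of Fudenberg and Maskin (1986) to private monitoring. Building on Piccione (2002), Ely and Välimäki (2002) and Matsushima (2004), Hörner and Olszewski (2006) cover almost-perfect monitoring, and Sugaya (2022) covers generic monitoring with enough signals. In these models a signal depends only on current actions, so unbounded lags are excluded.

We take three devices from Hörner and Olszewski. Each player's value is controlled by a neighbor's private state, she is made indifferent when that state is bad, and her behavior at rare histories is left to a best response. Their theorem for canonical signals is the zero-lag case of Theorem 1, and our proof does not invoke it. Keeping a player's report out of her own transfer follows Compte (1998) and Kandori and Matsushima (1998). Sending a random sample of one's history through actions, with transfers corrected for transmission errors, follows Deb, Sugaya and Wolitzky (2020).

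Finally, Sugaya and Wolitzky (2023) study the trade-off between discounting and the precision of monitoring, with a folk theorem for public monitoring. Theorems 2 and 3 determine the trade-off between discounting and private delay.

## 2 Models and Preliminaries

### 2.1 Models

**Stage game.** There are $n\ge2$ players, indexed modulo $n$. Player $i$ has a finite action set $A_i$ and payoff $u_i:A\to[0,1]$, where $A=\prod_iA_i$. Her minmax payoff against independent mixed actions is $\underline v_i$, and $m^i$ is a mixed profile in which her opponents hold her to it. Let
$$V^*=\{v\in\operatorname{co}u(A): v_i\ge\underline v_i\text{ for all }i\}.$$

**Signals and lags.** After the profile $a_t$ is played in period $t=1,2,\dots$, signals $y_{i,t}\in A_{-i}$ are drawn from a joint distribution that depends only on $a_t$. Signals are *$\varepsilon$-perfect* if, for every $a_t$, they are all correct with probability at least $1-\varepsilon$. Errors may be correlated across players. Signals are *exact* if they are $0$-perfect.

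Player $i$ observes $(t,y_{i,t})$ at the end of period $t+L_{i,t}$, where $L_{i,t}\in\{0,1,\dots,\infty\}$. She remembers her own actions and observes nothing else. We write $L_i$ for a generic lag of player $i$. The *detection time* is
$$D^*=\min\{D\in\mathbb N: D\Pr(L_i<D)\ge1\text{ for all }i\}.$$

**Equilibrium.** Player $i$ maximizes the expectation of $(1-\delta)\sum_t\delta^{t-1}u_i(a_t)$. At each private history, her belief is a distribution over the finitely many combinations of past actions, signals and arrivals. In a *sequential equilibrium*, play is optimal at every private history, and the strategies and beliefs are pointwise limits of completely mixed strategies and their Bayesian beliefs. We use the theorem of Kreps and Wilson (1982) that every finite extensive game with perfect recall has a sequential equilibrium.

### 2.2 Regularity Assumptions

**Assumption 1 (Two actions).** Each player $i$ has at least two actions. We fix two of them, $a_i^G$ and $a_i^B$.

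**Assumption 2 (Independent lags).** Lags are independent across players and periods, and are drawn independently of actions and signals. Player $i$'s lags are identically distributed, with $\Pr(L_i<\infty)>0$.

In Sections 3–5 we fix $v\in\operatorname{int}V^*$ and $\Delta>0$ with $v+[-\Delta,\Delta]^n\subset V^*$. Hence $0\le\underline v_i\le v_i-\Delta$.

A sequence of profiles *tracks* a payoff $v'$ if, for all $t$ and $i$, player $i$'s total payoff from its first $t$ terms is within $|A|$ of $tv'_i$. Every feasible payoff can be tracked (Lemma 7). We also let players toss and remember private coins, which is without loss of generality (Lemma 8).

## 3 Reduction to a Finite Block

Divide time into *windows* of $D$ consecutive periods.

**Definition 1 (Estimators).** The players have *$(D,C)$-estimators* if, for every player $k$, period $t$ and function $f:A\to\mathbb R$, there is a random variable $\hat f_{k,t}$ with the following properties.

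- **(E1)** It is a function of $a_t$, $y_{k,t}$, and $k$'s lags and exogenous coins for the window containing $t$. Player $k$ knows it by the end of the next window.
- **(E2)** Its mean is $f(a_t)$, conditional on $a_t$ and on all actions, signals, lags and coins of earlier periods.
- **(E3)** In each window, $\sum_t|\hat f_{k,t}|\le CD\|f\|_\infty$.

Player $i-1$ is the *auditor* of player $i$. Each player $k$ has a private *state* $x_k\in\{G,B\}$, good or bad, which controls the payoff of the player she audits.

**Definition 2 (Scheme).** A *scheme* of length $T$ gives each player $i$:

- two strategies $\sigma_i^G,\sigma_i^B$ for a block of $T$ periods;
- a finite-valued *record*, which is a function of what she knows about those periods one window after the block ends;
- a *transfer* $\pi_i$, which is a function of $x_{-i}$ and her opponents' records.

These must satisfy three conditions.

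- **(S1) Optimality.** The strategies are limits of completely mixed strategies whose induced beliefs converge for every $i$ and $x_{-i}$. For every $x_{-i}$ and at every private history, both $\sigma_i^G$ and $\sigma_i^B$ maximize the expectation of $\sum_{t\le T}u_i(a_t)+\pi_i$ against $(\sigma_k^{x_k})_{k\ne i}$.
- **(S2) Values.** The maximum at the start of the block depends only on $x_{i-1}$. We denote it by $U_i(x_{i-1})$.
- **(S3) Signs.** $\pi_i\le0$ if $x_{i-1}=G$, and $\pi_i\ge0$ if $x_{i-1}=B$.

We set $\pi_i=0$ on combinations of records that cannot occur.

**Lemma 1 (Concatenation).** *Suppose several schemes are played in succession with the same states, each ignoring all earlier periods. The result is a scheme whose transfers and values are the sums of theirs.*

*Proof.* Given $x_{-i}$, the opponents' behavior in one block depends on no variable of another block. So $i$'s belief about the current block is the one in (S1), whatever she hears about earlier blocks. She can no longer affect earlier transfers. By (S2), her maximal payoff from later blocks does not depend on her current play. ∎

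**Proposition 1 (From schemes to equilibria).** *For all $\gamma>0$ and $C\ge1$ there is $c=c(\gamma,C,n)>0$ with the following property. Suppose the players have $(D,C)$-estimators. Suppose there is a scheme of at most $C$ whole windows, with at most $C$ possible records per player, with $|\pi_i|\le CD$, and with*
$$U_i(G)\ge T(v_i+\gamma),\qquad U_i(B)\le T(v_i-\gamma)\qquad\text{for all }i.$$
*If $(1-\delta)D\le c$, then $v$ is a sequential equilibrium payoff.*

*Proof.* See Appendix B. ∎

The idea is to repeat the scheme $K$ times and have each player report her record of one random repetition. This takes only $O(\log^3K)$ windows. From these reports the auditor forms an exactly unbiased estimate of the total transfer. She delivers it by switching her state with a suitable probability.

## 4 Achieving the Folk Theorem with Noisy Signals

In Sections 4.1 and 4.2, assume that signals are $\varepsilon_0$-perfect and that $\Pr(L_i=0)\ge1-\varepsilon_0$ for all $i$. Fix $T$ and $\rho$ with
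$$T\Delta/4\ge3|A|+\sqrt T+4,\qquad \rho=\frac1{8nT^2}.\tag{1}$$
Here $o(1)$ denotes a quantity that vanishes with $\varepsilon_0$, uniformly over signal and lag distributions.

Player $k$'s *reading* $\xi_{k,t}$ is the profile $(a_{k,t},y_{k,t})$ if $L_{k,t}=0$, and is $\varnothing$ otherwise. A period is *accurate* if every reading equals $a_t$. Given the past and $a_t$, this has probability at least $1-(n+1)\varepsilon_0$.

For each own action of $k$, the matrix of probabilities of her nonempty readings given $a_{-k}$ is within $o(1)$ of the identity. Inverting it gives $(1,2)$-estimators that depend only on $\xi_{k,t}$. They vanish at $\varnothing$ and otherwise satisfy
$$|\hat f_{k,t}-f(\xi_{k,t})|\le o(1)\|f\|_\infty.\tag{2}$$

### 4.1 Enforcing a Protocol Exactly

We first describe the intended play under perfect observation.

**Protocol 1.**

1. In period 1 each player chooses an action uniformly. Set $z_i=G$ if $a_{i-1,1}=a_{i-1}^G$, and $z_i=B$ otherwise. The *script* for periods $2,\dots,T$ tracks the payoff whose $i$th coordinate is $v_i+\Delta$ if $z_i=G$, and $v_i-\Delta$ if $z_i=B$.
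2. While nobody has left the script, a player with $z_i=G$ follows it. A player with $z_i=B$ follows it with probability $1-\rho$ and otherwise plays uniformly.
3. Let $j$ be the lowest-indexed player among the first to leave the script. From then on, each player $i$ plays $m_i^j$ with probability $1-\rho$ and otherwise plays uniformly.

Let $\mathcal G$ be the set of action paths of length $1,\dots,T-1$ that have positive probability under the protocol. For $g\in\mathcal G$, let $\alpha_i(g)$ be $i$'s prescribed mixed action. Let $h_i(g)$ be her private history when her readings are $g$.

Define a *penalty* $P_i$ from the auditor's private history. It is $0$ if the auditor's first action is not $a_{i-1}^G$, or if her $T$ readings form a path that follows its script. Otherwise it is $4T$ if her readings form a path on which $i$ is among the first to leave the script, and $2T$ in all remaining cases.

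**Lemma 2 (Exact enforcement).** *For small $\varepsilon_0$, there are functions $\Psi_i$ of the auditor's private history, with $-4T-5\le\Psi_i\le-P_i$, for which the following holds. The $T$-period game with payoffs $\Psi_i$, in which Nature draws the first action profile uniformly, has a sequential equilibrium $\sigma$ such that:*

- *(exact play) $\sigma_i(h_i(g))=\alpha_i(g)$ for all $i$ and $g\in\mathcal G$;*
- *(equal values) $\mathbb E[\Psi_i\mid a_{i,1}]=-3$ for every first action $a_{i,1}$.*

*Proof.* See Appendix C.1. ∎

The lemma places no restriction on a player who has missed a signal. It therefore needs no description of her beliefs.

### 4.2 Transfers for Both States

In the actual block, the first action should usually reveal the player's state. Let $\mu_k^x$ play $a_k^x$ with probability $1-\rho$ and otherwise play uniformly. Let $\sigma_k^x$ use $\mu_k^x$ in period 1 and then follow $\sigma_k$. A record is the whole private history at the end of period $T$.

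**Lemma 3.** *For small $\varepsilon_0$, these strategies are part of a scheme with $U_i(G)\ge T(v_i+\Delta/2)$ and $U_i(B)=T(v_i-\Delta/2)$. Its transfers and its number of records are bounded in terms of $T$ and the stage game.*

*Proof.* See Appendix C.2. ∎

The difficulty is that a player who misses the first signal must guess what the others did. Her best guess would ordinarily depend on old news about their states. We remove this dependence by dividing $\Psi_i$ by the probability of her opponents' first actions.

### 4.3 Full Equilibrium for Any Number of Players

**Theorem 1.** *For every $v\in\operatorname{int}V^*$ there is $\varepsilon>0$ such that $v$ is a sequential equilibrium payoff whenever signals are $\varepsilon$-perfect and*
$$\mathbb E\big[\delta^{L_i+1}\big]\ge1-\varepsilon\quad\text{for all }i,$$
*where $\delta^\infty=0$. In particular, for any fixed lag distributions with $\Pr(L_i=\infty)<\varepsilon$, the second condition holds for all $\delta$ close to one.*

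*Proof.* Apply Lemma 3, and then Proposition 1 with $D=1$. This gives $\varepsilon_0\in(0,1)$ such that $v$ is an equilibrium payoff whenever signals are $\varepsilon_0$-perfect, $\Pr(L_i=0)\ge1-\varepsilon_0$ for all $i$, and the discount factor is at least $1-\varepsilon_0$.

Take $\varepsilon=\varepsilon_0^2$. The hypothesis implies $\delta\ge1-\varepsilon_0$, so there is a largest integer $d\ge1$ with $\delta^d\ge1-\varepsilon_0$. If $L_i\ge d$, then $1-\delta^{L_i+1}>\varepsilon_0$. Markov's inequality gives $\Pr(L_i\ge d)\le\varepsilon_0$. Hence $v$ is an equilibrium payoff with discount factor $\delta^d$ and lags $\lfloor L_i/d\rfloor$. Lemma 9 carries it to the original game. ∎

## 5 Achieving the Folk Theorem with Growing Lags

We now assume that signals are exact, and take $D=D^*$. Most signals may be missing, so the game is no longer close to one of perfect monitoring. Moreover, every constant must be independent of $D$.

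### 5.1 Sampling at a Common Rate

**Lemma 4.** *Let $0<p\le1/4$. Each player can select at most one period in each window so that:*

- *each period is selected with probability $p/D$;*
- *whether $t$ is selected depends only on her lags and coins for $t$ and the later periods of its window;*
- *by the end of the next window, she knows the selection and the profile played in the selected period.*

*Proof.* Since $\Pr(L_k<D)\ge1/D$, player $k$ can use coins to mark periods independently with probability $q=1/(2D)$, marking only periods whose lag is below $D$. A period followed by $l<D$ others in its window is the last marked one with probability $q(1-q)^l\ge1/(4D)$. In that event she selects it with probability $p/(Dq(1-q)^l)\le1$. ∎

Player $k$'s *reading* $\xi_{k,w}$ of window $w$ is the profile in the selected period, if there is one. The variables
$$\hat f_{k,t}=(D/p)f(a_t)\mathbf 1\{k\text{ selects }t\}$$
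are $(D,1/p)$-estimators.

### 5.2 Delayed Punishment

Take a large integer $H$ and set
$$M=(4H)^6,\qquad M_0=M^{5/6},\qquad p=M^{-2/3},$$
so that $pM_0=4H$. Here $o(\cdot)$ refers to $H\to\infty$, uniformly in $D$ and the lag distributions.

A *round* has $M$ windows and one *speaker* $j$. The other players are *listeners*. Let $v^G$ and $v^B$ be $v$ with coordinate $j+1$ raised and lowered by $\Delta$, respectively.

For $z\in\{G,B\}$, the *script* $\bar a^z$ prescribes one profile $\bar a_w^z$ for all periods of window $w$. In the first $M_0+1$ windows, the speaker plays $a_j^z$ and each listener $k$ plays $a_k^B$. The remaining windows track $v^z$.

**Protocol 2.**

1. The speaker's first action is $a_j^{x_j}$ with probability $1-1/M$, and otherwise the other of $a_j^G,a_j^B$. Set $z_j=G$ if it is $a_j^G$, and $z_j=B$ otherwise. She follows $\bar a^{z_j}$ through window $M_0+1$, while each listener $k$ plays $a_k^B$.
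2. Listener $k$ sets $z_k=G$ if at least half of her readings of windows $1,\dots,M_0$ show $a_j^G$, and $z_k=B$ otherwise. She is *informed* if she has at least $2H$ readings of these windows. The speaker always counts as informed.
3. From window $M_0+2$, each player $k$ follows $\bar a^{z_k}$ until she starts punishing. Any reading of hers in the round that differs from $\bar a^{z_k}$ is a *violation*.
4. She starts punishing in the first window $w\ge M_0+2$ such that she has at least $H$ violations in windows up to $w-2$. Let $l$ be the lowest-indexed player who is off script in her earliest violation. She plays $m_k^l$ independently in every remaining period.

A player becomes *free* after taking an action to which the protocol gives probability zero. An uninformed listener is free from window $M_0+2$. Players who are not free follow the protocol. Lemma 5 specifies the behavior of free players.

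Player $k$'s record consists of her readings, $z_k$, whether she followed $\bar a^{z_k}$ throughout, and the first window in which she was free or broke the protocol. It names windows but no periods, so the number of possible records is independent of $D$.

**Lemma 5 (Good state).** *Free behavior can be chosen independently of the states so that, when $x_{i-1}=G$, some transfer $\pi_i\le0$ satisfies (S1) and (S2) with $U_i(G)\ge DM(v_i^G-o(1))$.*

**Lemma 6 (Bad state).** *Fix $\eta>0$ and let $H$ be large. When $x_{i-1}=B$, some transfer $\pi_i\ge0$ makes every strategy of $i$ optimal at every history, with $U_i(B)=DM(v_i^B+\eta)$.*

In both lemmas, $|\pi_i|/D$ is bounded in terms of $H$, $\eta$ and the stage game. The proofs are in Appendix D.

The delay in Step 4 keeps retaliation from being mistaken for the original offense. By the time one player has $H$ violations, every other player very likely has at least one. That reading predates all punishment, so it identifies the true deviator.

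### 5.3 Full Equilibrium with a Short Detection Time

**Theorem 2.** *For every $v\in\operatorname{int}V^*$ there is $c>0$ such that $v$ is a sequential equilibrium payoff whenever signals are exact and $(1-\delta)D^*\le c$.*

*Proof.* Take $\eta=\Delta/(2n)$. Choose $H$ so that Lemma 6 applies and the error in Lemma 5 is at most $\eta$. Each round is then a scheme. Concatenate $n$ rounds, one for each speaker. By Lemma 1 the result is a scheme of length $T=nDM$, with
$$U_i(G)\ge DM(nv_i+\Delta-n\eta)=T(v_i+\eta),\qquad U_i(B)=T(v_i-\eta).$$
It meets the hypotheses of Proposition 1 with a constant $C$ that does not depend on the lag distributions. ∎

## 6 Necessity of a Short Detection Time

Fix $n$. A sequence of discount factors and lag distributions *satisfies the folk theorem* if, in every $n$-player stage game, every $v\in\operatorname{int}V^*$ is eventually a sequential equilibrium payoff.

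**Theorem 3 (Exact boundary).** *With exact signals, a sequence satisfies the folk theorem if and only if $(1-\delta)D^*\to0$.*

*Proof.* Sufficiency is Theorem 2. For necessity, pass to a subsequence on which $(1-\delta)D^*\ge c>0$. If $D^*\ge2$, minimality gives a player with $\Pr(L_i<D^*-1)<1/(D^*-1)$. After passing to a further subsequence and relabeling, we may assume that she is always player 2.

Let player 1 choose Keep or Give, and let player 2 choose Open or Close. Their payoffs are $(1,0)$ after (Keep, Open), $(0,1)$ after (Give, Open), and $(0,0)$ after Close. Player 1 also chooses a payoff in $\{0,1\}$ for each remaining player, whose own two actions have no effect. All minmax payoffs are zero, and $\operatorname{int}V^*$ contains points with $v_2$ arbitrarily close to one.

Let $t=\lceil D^*/2\rceil$, and let $Z$ be the event that player 2 receives no signal before her move in period $t$. If $D^*=1$, then $Z$ is certain. Otherwise
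$$\Pr(Z^c)\le(t-1)\Pr(L_2<D^*-1)\le1/2.$$

Consider a Nash equilibrium with payoff $v$, and let
$$\Lambda=(1-\delta)\sum_{s\le t}\delta^{s-1}\Pr(Z\text{ and Close in period }s).$$
The two payoffs sum to one after Open and to zero after Close, so $\Lambda\le1-v_1-v_2$. On $Z$, player 2 observes nothing during these periods, so $\Lambda$ does not depend on player 1's strategy. Always choosing Keep therefore gives player 1 at least $(1-\delta^t)/2-\Lambda$, which cannot exceed $v_1$. Hence
$$v_2\le\frac{1+\delta^t}2\le\frac{1+e^{-c/2}}2<1.\qquad∎$$

## 7 Discussion

Private observation lags do not restrict the payoffs of patient players, whatever their number. With exact signals, the folk theorem fails precisely when the time to first detect a persistent deviation is not negligible relative to $1/(1-\delta)$.

We mention three questions that our results do not cover.

First, Theorem 1 tolerates noise but requires that few signals be lost, while Theorem 2 tolerates heavy losses but no noise. With both present, a player may read a violation as an error, and she may then be unwilling to punish.

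Second, signals carry dates and lags are independent, as in FIK. Without dates, news from one block would contaminate the next, and Lemma 1 would not apply.

Third, our estimators use the fact that signals identify the whole action profile. We do not know whether cheap talk can be removed from FIK's theorem on lagged imperfect public monitoring.

## A Useful Lemmas

**Lemma 7 (Tracking).** *Every feasible payoff is tracked by some sequence of profiles.*

*Proof.* Write the payoff as $\sum_a\nu(a)u(a)$. At step $t$, choose a profile $a$ that maximizes $t\nu(a)$ minus its count so far. This maximum is positive, so no count ever exceeds $t\nu(a)+1$. The total excess over all profiles is thus at most $|A|$, and it equals the total shortfall. Payoffs lie in $[0,1]$, so the claim follows. ∎

**Lemma 8 (Private coins).** *Suppose each player may toss finite-valued private coins, with laws depending on her own past. Every sequential equilibrium payoff of this game is also one of the game without coins.*

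*Proof.* Given a player's private history, her past coins are independent of all other variables realized so far. In each completely mixed approximation, average her behavior over her coins conditional on her history. This gives completely mixed strategies without coins that induce the same law of play.

There are countably many histories, so along a subsequence all these conditional laws converge. In the limit, a player's beliefs about her opponents' past and future play are as in the original equilibrium, where they do not depend on her own coins. Her continuation strategy is a mixture of optimal ones, and so is optimal. ∎

**Lemma 9 (Threads).** *A sequential equilibrium payoff with discount factor $\delta^d$ and lags $\lfloor L_i/d\rfloor$ is also one with discount factor $\delta$ and lags $L_i$.*

*Proof.* Play independent copies of the equilibrium, with independent trembles, on the $d$ residue classes of periods. The signal of period $t$ is usable in period $t+ld$ exactly when $\lfloor L_{i,t}/d\rfloor<l$, so each copy has the stated lags and discount factor. Given a player's history in one copy, the remainders of her lags modulo $d$ and her observations in other copies say nothing further about that copy. Payoffs add across copies, so play is optimal and the normalized payoff is unchanged. ∎

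## B Omitted Proofs in Section 3

### B.1 Proof of Proposition 1

**Strategies.** Let $K$ be a large integer, to be chosen in terms of $\gamma$, $C$ and $n$. Initial states are independent fair coins. Play proceeds in cycles of four phases.

1. The scheme is played $K$ times with the current states.
2. For one window, each player $k$ plays $a_k^B$. She then draws $b_k$ uniformly from $\{1,\dots,K\}$. Her *message* consists of $x_k$, $b_k$ and her record of block $b_k$, encoded in $\ell=\lceil\log_2(2KC)\rceil$ bits.
3. The players send their messages in turn. The sender plays $a_k^G$ for a one and $a_k^B$ for a zero. Each bit lasts $r$ windows, where $r$ is the least odd integer above $\log^2K$. The other players play their $B$ actions.
4. For one window, a fixed Nash equilibrium of the stage game is played.

Phases 2–4 are followed regardless of any deviations within them. We number periods from the start of the cycle, whose length is $T^*=KT+O(D\log^3K)$.

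**Decoding.** Define a function $\Phi_i$ of the messages of $i$'s opponents. If their indices $b_k$ all coincide, it is $K^{n-1}\pi_i$, evaluated at their reported states and records. Otherwise, and on bit strings that encode no message, it is zero. It has the sign prescribed by (S3). Its mean over the indices is the sum of $i$'s transfers in the $K$ blocks.

The auditor knows her own message. For a bit sent by $k\notin\{i,i-1\}$, let $f$ be the indicator that $k$ plays $a_k^G$. For each of the bit's $r$ windows the auditor computes
$$\varphi=\frac12+\frac1{6C}\Big(\frac2D\sum_t\hat f_{i-1,t}-1\Big).$$
By (E3), $\varphi\in[0,1]$. By (E2), its mean is $\frac12\pm\frac1{6C}$, according to the bit.

Let $\operatorname{Maj}:[0,1]^r\to[0,1]$ be the multilinear extension of majority, and let $\beta$ be its value when all arguments equal $\frac12-\frac1{6C}$. Hoeffding's inequality gives $\beta\le\exp(-r/(18C^2))$. The auditor estimates the bit by
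$$\frac{\operatorname{Maj}(\varphi_1,\dots,\varphi_r)-\beta}{1-2\beta}\in[-\beta',1+\beta'],\qquad \beta'=\frac\beta{1-2\beta}.$$
This equals the true bit when each $\varphi$ is replaced by its mean. Let $\hat\Phi_i$ be the multilinear extension of $\Phi_i$ in the unknown bits, evaluated at these estimates. It has two properties.

*First, player $i$ cannot affect its mean after Phase 1.* It is a polynomial in the variables $\hat f_{i-1,t}$, and each monomial has at most one factor from each window. At any history, (E2) lets us replace the factors from future periods by the senders' bits, latest factor first. By (E1), the remaining factors do not depend on future actions. In particular, conditional on Phase 1, the mean of $\hat\Phi_i$ is the sum of her $K$ transfers.

*Second, it almost has the right sign.* It is a weighted sum of values of $\Phi_i$. The weights sum to one, and their absolute values sum to at most $(1+2\beta')^{n\ell}$. Since $\beta'$ vanishes faster than every power of $1/K$, for large $K$ we have $|\hat\Phi_i|\le2K^{n-1}CD$, and $\hat\Phi_i$ violates the sign in (S3) by at most $D$.

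**State transitions.** Put $\bar v_i^G=v_i+\gamma/2$ and $\bar v_i^B=v_i-\gamma/2$. These lie in $[0,1]$, because (S3) gives $U_i(G)\le T$ and $U_i(B)\ge0$. Write $\hat u_t$ for the auditor's estimator of $u_i(a_t)$, and $N_i\in[0,D]$ for $i$'s expected discounted payoff in Phase 4. Define
$$c_i(x)=\bar v_i^x\sum_{t\le T^*}\delta^{t-1}-KU_i(x)-N_i,$$
$$\Pi_i=\hat\Phi_i+\sum_{t\le KT}(1-\delta^{t-1})\hat u_t-\sum_{KT<t\le T^*-D}\delta^{t-1}\hat u_t+c_i(x_{i-1}).$$
By (E1), the auditor knows $\Pi_i$ at the end of the cycle.

Suppose $\delta^{T^*}\ge1-1/K$. Then both sums in $\Pi_i$ are $O(D\log^3K)$ by (E3), and
$$c_i(G)\le-\frac{KT\gamma}2+(T^*-KT),\qquad c_i(B)\ge\frac{KT\gamma}2-T-D.$$
Since $D\le T\le CD$, we can fix $K$ so large that $\Pi_i\le0$ in state $G$ and $\Pi_i\ge0$ in state $B$.

At the end of the cycle, the auditor switches her state with probability
$$\frac{(1-\delta)|\Pi_i|}{\delta^{T^*}\gamma}.$$
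Both $T^*/D$ and $|\Pi_i|/D$ are bounded in terms of $\gamma$, $C$ and $n$. So for small $c$ this is a probability, and $\delta^{T^*}\ge1-1/K$ does hold.

**Verification.** Use the approximations from (S1) in Phase 1 and uniform trembles elsewhere. Pass to a subsequence along which all beliefs converge. Given the current states $x_{-i}$, the opponents' play in a cycle is independent of earlier cycles. News about those cycles therefore affects only $i$'s weights on $x_{-i}$, and it suffices to verify optimality for each $x_{-i}$.

Suppose her normalized payoff from the next cycle on is $\bar v_i^x$, where $x$ is her auditor's next state. By the switching rule, she maximizes her discounted payoff in the current cycle plus $\Pi_i$. By (E1) and (E2), up to terms she can no longer affect, this has the same mean as the sum of her undiscounted Phase 1 payoff, $\hat\Phi_i$, and her discounted Phase 4 payoff.

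Her play is therefore optimal in Phase 4. She is indifferent in Phases 2 and 3, by the first property of $\hat\Phi_i$. In Phase 1, the strategies for both of her states are optimal by Lemma 1.

By the choice of $c_i$, her normalized payoff from the start of the cycle is $\bar v_i^{x_{i-1}}$. This confirms the supposed continuation payoffs, since the discounted recursion has a unique bounded solution. No deviation within a cycle is profitable, and with discounting this implies that no deviation is. Her initial payoff is $(\bar v_i^G+\bar v_i^B)/2=v_i$. ∎

## C Omitted Proofs in Section 4

### C.1 Proof of Lemma 2

For each pair $(i,g)$ with $\alpha_i(g)$ completely mixed, add a fictitious player, called a *regulator*. The regulator moves after period $T$, observes nothing, and chooses an action $b\in A_i$. If $g$ has length $t$, its payoff is
$$\mathbf 1\{i\text{'s history after period }t\text{ is }h_i(g)\}\,\big(\alpha_i(g)(b)-\mathbf 1\{a_{i,t+1}=b\}\big).$$

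Let $\kappa=1/(4|A|)$. Player $i$ receives a subsidy $\kappa^t$ if her auditor's first $t$ readings are $g$ and the next reading shows $i$ playing this regulator's choice. Her payoff is her total subsidy, which lies in $[0,1]$, minus $P_i$. This finite game has a sequential equilibrium. Let $\sigma$ be the original players' part of it.

**Exact play.** We use induction on the length $t$ of $g$. By the claim for shorter paths, the probability that the first $t$ periods are accurate with true path $g$ is bounded away from zero as $\varepsilon_0\to0$. So, conditional on $h_i(g)$ and for any continuation strategy, all $T$ periods are accurate with probability $1-o(1)$. In that event the auditor's readings are the true path, which extends $g$.

*Case (i): $\alpha_i(g)$ is pure.* Then $z_i=G$ and nobody has left the script. Leaving now gives at most $-4T+1+o(1)$. Following the script to the end gives at least $-2T-o(1)$. So she follows it now.

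*Case (ii): $\alpha_i(g)$ is completely mixed.* Either $z_i=B$ or somebody has already left the script. In both cases $P_i$ is constant on accurate plays extending $g$.

Suppose $\sigma_i(h_i(g))\ne\alpha_i(g)$. Then some action $a$ is played too often and another too rarely. The regulator gets a negative payoff from $a$ and a positive payoff from the other, so it never chooses $a$. It chooses some $b$ with probability at least $1/|A|$. Playing $b$ instead of $a$ raises $i$'s payoff by at least
$$\frac{\kappa^t}{|A|}-\sum_{s>t}\kappa^s-o(1)>0.$$
This contradicts the fact that $a$ is played.

**Equal values.** Average the subsidies over the regulators' equilibrium choices and remove the regulators. Since they move last and observe nothing, $\sigma$ remains a sequential equilibrium.

Let $V_i(a)$ be $i$'s expected payoff given her first action $a$. By exact play, $P_i$ is nonzero with conditional probability at most $n\rho T+o(1)$. Its conditional mean is thus at most $1/2+o(1)$, and $|V_i|\le1$. Let $\hat V_i$ be the auditor's period-1 estimator of $V_i(a_{i,1})$, so that $|\hat V_i|\le2$. Set
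$$\Psi_i=\text{subsidy}-P_i-\hat V_i-3.$$
The last two terms are determined in period 1 and do not affect later incentives. The stated bounds and conditional mean follow. ∎

### C.2 Proof of Lemma 3

After period 1, use the approximating strategies that support $\sigma$ in Lemma 2. Let $\hat R=\sum_{t\le T}\hat u_t$ be the auditor's estimate of $i$'s total payoff. By (2), $-1\le\hat R\le2T$. By (E2), a transfer of $-\hat R$ cancels the effect of $i$'s future actions on her stage payoffs, at every history.

**Good state.** Put
$$\omega=\prod_{k\ne i}\frac1{\mu_k^{x_k}(a_{k,1})}\ge1,$$
$$\pi_i=T\Big(v_i+\frac{3\Delta}4\Big)-\hat R+\omega\Psi_i-2T\,\mathbf 1\{a_{i-1,1}\ne a_{i-1}^G\}.$$
Player $i$ then maximizes the expectation of $\omega\Psi_i$.

At any history after period 1, her belief is her belief in Lemma 2, multiplied by $1/\omega$ and renormalized. This holds along the approximating sequence, and hence in the limit. Her objective is therefore a positive multiple of her objective in Lemma 2, and $\sigma_i$ is optimal. In period 1, every action gives $\mathbb E[\omega\Psi_i]=-3|A_{-i}|$. This proves (S1). Her value does not depend on the other states, and by (1) it is at least
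$$T(v_i+3\Delta/4)-3|A|-2T\rho\ge T(v_i+\Delta/2).$$

It remains to check the sign. We have $\omega\Psi_i\le-P_i$. If $P_i>0$ or $a_{i-1,1}\ne a_{i-1}^G$, then $\pi_i\le T+1-2T\le0$. Otherwise the auditor's readings follow a script with $z_i=G$. Then (1) and (2) give
$$\hat R\ge(T-1)(v_i+\Delta)-|A|-1\ge T(v_i+3\Delta/4),$$
and again $\pi_i\le0$.

**Bad state.** Fix $x_{-i}$. Let $\theta_t$ list the opponents' actions, signals and lags for periods up to $t$, leaving a signal and its lag blank if it does not arrive by the end of period $T$. Then $\theta_t$ determines the opponents' private histories after period $t$, and their records determine $\theta_T$. Given the whole past and $a_{i,t+1}$, the law of $\theta_{t+1}$ depends only on $\theta_t$ and $a_{i,t+1}$.

Define, by backward induction at every $\theta_t$,
$$J_T=\max\{\hat R,\,T(v_i-\Delta)\},$$
$$Q_t(\theta_t,a)=\mathbb E[J_{t+1}\mid\theta_t,\,a_{i,t+1}=a],\qquad J_t(\theta_t)=\max_aQ_t(\theta_t,a).$$
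Let $\hat\Gamma_t$ be the auditor's period-$(t+1)$ estimator of the gap $J_t(\theta_t)-Q_t(\theta_t,a_{i,t+1})\in[0,2T]$. Set
$$\pi_i=J_T-\hat R+\sum_{t=0}^{T-1}\hat\Gamma_t+T(v_i-\Delta/2)-J_0.$$
From every history and under every strategy of $i$, the process $J_t+\sum_{s<t}\hat\Gamma_s$ is a martingale. So all her strategies are optimal everywhere, and her value is $T(v_i-\Delta/2)$.

By (2), $\sum_t\hat\Gamma_t\ge-1$. To obtain $\pi_i\ge0$, it suffices to show that $J_0\le T(v_i-\Delta/2)-1$.

Let $i$ follow a policy that attains $J_0$, as if she observed $\theta_t$. Except with probability $n\rho T+o(1)$, all periods are accurate and no opponent uses her $\rho$-probability uniform draw. In that event $z_i=B$, so every action of $i$ keeps the path in $\mathcal G$. By Lemma 2, her opponents follow the script until she leaves it, and then play $m_{-i}^i$.

Against such opponents, her total payoff is at most $T(v_i-\Delta)+|A|+2$ plus a martingale with increments in $[-1,1]$. The martingale has mean absolute value at most $\sqrt T$. The exceptional event contributes at most $2T(n\rho T+o(1))=1/4+o(1)$. By (2) and (1),
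$$J_0\le T(v_i-\Delta)+|A|+\sqrt T+3\le T(v_i-\Delta/2)-1.$$
In both states, every term of $\pi_i$ is bounded in terms of $T$ and the stage game. ∎

## D Omitted Proofs in Section 5

Beliefs are limits of those induced by uniform trembles. Call a history of player $i$ *reachable* if, given her own actions, it has positive probability when no opponent trembles. At an unreachable history, she is certain that some opponent has been free or has broken the protocol.

Let
$$\hat R=\frac1p\sum_wu_i(\xi_{i-1,w}),$$
where the sum is over the windows that the auditor reads. By (E1) and (E2), a transfer of $-D\hat R$ cancels the effect of $i$'s future actions on her stage payoffs, at every history. By Chebyshev's inequality, a listener is uninformed with probability at most $1/H$.

### D.1 Proof of Lemma 5

Let $\mathcal C_i$ be the event that, for some $z$, every $k\ne i$ is informed, has $z_k=z$, follows $\bar a^z$ throughout, and has no violation. Let $\omega=1$ if $i$ is the speaker. Otherwise let $\omega\in[1,M]$ be the reciprocal of the probability of $z_j$ given $x_j$. Put
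$$X=\sum_{z\in\{G,B\}}\Big|\sum_{w\le M}\Big(\frac{\mathbf 1\{\text{the auditor reads window }w\}}p-1\Big)u_i(\bar a_w^z)\Big|.$$
This depends only on lags and coins, and $\mathbb EX\le2\sqrt{M/p}=o(M)$. With $c_0=Mv_i^G-M_0-1-|A|$, set
$$\pi_i/D=c_0-\hat R-X-M\omega\mathbf 1_{\mathcal C_i^c}-M\,\mathbf 1\{i=j+1,\ z_j=B\}.$$

**Sign.** If either indicator is one, then $\pi_i/D\le c_0-M\le0$. Otherwise the auditor's readings follow a script $\bar a^z$ with $v_i^z=v_i^G$. Then $\hat R+X\ge\sum_wu_i(\bar a_w^z)\ge c_0$.

**Optimality.** Player $i$ maximizes $\mathbb E[\omega\mathbf 1_{\mathcal C_i}\mid h_i]$. At unreachable histories this is zero, so everything is optimal. At reachable histories it is a positive multiple of
$$\mathbb E\big[\omega\,\mathbf 1_{\mathcal C_i}\mathbf 1\{h_i\text{ occurs}\}\big],\tag{3}$$
computed with her own past actions held fixed. There are three cases.

*Case (i): she is free.* No opponent is ever free on $\mathcal C_i$, so (3) does not depend on the opponents' free behavior. It does not depend on $x_{-i}$ either: states matter only for the speaker's first action, and $\omega$ cancels its probability. Define her free behavior to maximize (3), by backward induction.

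*Case (ii): she is not free, and is either the speaker or a listener past window $M_0+1$.* Then she is informed. Let $\mathcal E_i$ be the event that all opponents are informed and never break the protocol. We have $\mathcal C_i\subset\mathcal E_i$, and her continuation affects neither $\mathcal E_i$ nor $\omega$. If she follows the protocol, then on $\mathcal E_i$ every listener decodes $z_j$ and no violation ever occurs, so $\mathcal C_i$ holds. The protocol is therefore optimal. For the speaker, this applies to both first actions.

*Case (iii): she is a listener who is not free, in one of the first $M_0+1$ windows.* Both scripts prescribe $a_i^B$. Take any continuation that plays something else now. Modify it to play $a_i^B$ now and then to react to signals as before. On every realization where the original continuation gives $\mathcal C_i$, no opponent selects the current period. The modification then leaves their readings and actions unchanged, so $\mathcal C_i$ still holds. Hence $a_i^B$ is optimal, and backward induction completes the proof of (S1).

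**Value.** Under the prescribed play, $\mathcal C_i$ holds whenever all listeners are informed. So $\mathbb E[\omega\mathbf 1_{\mathcal C_i^c}]\le2n/H$, and this quantity does not depend on the states. The last term of $\pi_i/D$ has mean $-1$ if $i=j+1$, because then $x_j=G$, and is zero otherwise. Thus (S2) holds with $U_i(G)\ge D(Mv_i^G-o(M))$. ∎

### D.2 Proof of Lemma 6

**Step 1: A decision problem on windows.** A state $\theta_w$ is either an absorbing state $\dagger$ or a list of the opponents' readings of windows up to $w$, together with $z_j$ if $i\ne j$. From $\theta_{w-1}\ne\dagger$, an action $a\in A_i$ leads to the following transition.

- If $w\ge M_0+2$ and some opponent is uninformed, move to $\dagger$.
- Otherwise draw $a_{-i}$ from the mixed profile that the protocol prescribes for window $w$. Each opponent independently reads $(a,a_{-i})$ with probability $p$. If two or more do, move to $\dagger$. If not, append the outcome to the list.

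The terminal reward $J_M$ is zero at $\dagger$. Elsewhere it is $\max\{\hat R,Mv_i^B\}-S/p$, where $S$ is the auditor's number of readings. Define $J_w$ and $Q_w$ by backward induction, as in Appendix C.2. Let $\bar J$ be the mean of $J_0(\theta_0)$ given $x_{-i}$.

**Step 2: Exact indifference.** In the actual round, compute $\theta_w$ from the opponents' records. Set it to $\dagger$ if, by window $w$, two opponents have read the same window, or some opponent has been free or has broken the protocol.

Suppose the auditor reads window $w$, her reading shows $i$ playing $a$, and no opponent is free or breaks the protocol in windows up to $w$. Then let
$$\hat\Gamma_w=\frac{J_{w-1}(\theta_{w-1})-Q_{w-1}(\theta_{w-1},a)}p\ge0.$$
Otherwise let $\hat\Gamma_w=0$. Put $F=S/p+J_M(\theta_M)$, so that $F\ge\hat R$ always. Set
$$\pi_i/D=F-\hat R+\sum_w\hat\Gamma_w+M(v_i^B+\eta)-(M+\bar J).\tag{4}$$

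Fix any strategy of $i$, and condition on all variables of earlier windows. If $\theta_{w-1}=\dagger$ or an opponent is free in window $w$, then $J_{w-1}$, $J_w$ and $\hat\Gamma_w$ are all zero. Otherwise the opponents play the prescribed profile independently in each period of window $w$. No action in that window, including $i$'s, depends on which of its periods they select.

Let $\bar\alpha$ be the expected frequency of $i$'s actions in the window. A selected period is uniform, so the law of $\theta_w$ is the $\bar\alpha$-mixture of the transitions in Step 1. The mean of $\hat\Gamma_w$ is the $\bar\alpha$-mixture of the gaps. Hence $J_w+\sum_{w'\le w}\hat\Gamma_{w'}$ is a martingale.

Since $\mathbb E[S/p]=M$, every strategy yields $DM(v_i^B+\eta)$. All continuations are therefore equally good at reachable histories. At an unreachable history, $J_M$ and all current and future $\hat\Gamma_w$ are zero, and she cannot affect $S$. So she is indifferent there too.

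It remains to show that the constant in (4) is nonnegative for large $H$. We prove
$$M+\bar J\le Mv_i^B+o(M).\tag{5}$$

**Step 3: Removing the absorbing state.** Run the process of Step 1 under an optimal policy, but continue it after $\dagger$. Opponents keep following the protocol, informed or not, and $i$ acts arbitrarily. Each window then has a single profile $a_w$, which each opponent reads independently with probability $p$. In this process $M+\bar J=\mathbb EF$, and
$$F\le\max\{\hat R,Mv_i^B\}+(S/p)\mathbf 1\{\dagger\text{ is reached}\}.$$

The state $\dagger$ is reached with probability at most $n/H+n^2p^2M=o(1)$, and $\mathbb E(S/p)^2\le2M^2$. By the Cauchy–Schwarz inequality, the last term has mean $o(M)$. Also, $\hat R-\sum_wu_i(a_w)$ is a sum of martingale differences with variance at most $M/p=o(M^2)$. So (5) follows from
$$\mathbb E\Big(\sum_wu_i(a_w)-Mv_i^B\Big)^+=o(M).\tag{6}$$

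**Step 4: Only player $i$ is punished.** Consider four sets of windows:
$$\{w:a_{i,w}\ne\bar a_{i,w}^G\},\qquad\{w:a_{i,w}\ne\bar a_{i,w}^B\},$$
$$\{w\le M_0:a_{i,w}=a_i^G\},\qquad\{w\le M_0:a_{i,w}\ne a_i^G\}.$$
Whether a window belongs to a set is decided before it is read.

Fix one of the sets and two distinct opponents $k,l$. A window in the set that is read by at least one of them is read by $l$ and not $k$ with conditional probability $(1-p)/(2-p)\le1/2$. So $l$ collects $H$ readings in the set while $k$ has none with probability at most $2^{-H}$. A union bound shows that, with probability $1-o(1)$:

- (a) whenever one opponent has $H$ readings in one of these sets up to some window, every opponent has at least one there;
- (b) all opponents are informed;
- (c) $z_j=B$ if $i=j+1$.

Assume (a)–(c). We claim that every opponent who punishes, punishes $i$.

Suppose first that all opponents have the same $z_k=z$. Let $w_1$ be the first window in which any of them punishes. Before $w_1$, only $i$ is ever off script. The first punisher has $H$ violations in windows up to $w_1-2$, so by (a) every opponent has one. Each opponent's earliest violation therefore shows only $i$ off script.

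Suppose instead that the $z_k$ differ. By (b), $i$ must be the speaker. One listener has at least $H$ readings in the third set, and another has at least $H$ in the fourth. By (a), every listener has a reading in both sets, and thus a violation by window $M_0$. In those windows every listener follows both scripts. Again, each earliest violation shows only $i$ off script.

**Step 5: The payoff bound.** Let $N_k$ count the windows $w\ge M_0+2$, before $k$ starts punishing, in which $a_w\ne\bar a_w^{z_k}$. Player $k$ reads each of them with conditional probability $p$. She reads at most $H+1$ of them, because she punishes within two windows of her $H$th such reading. Therefore $\mathbb EN_k\le(H+1)/p=o(M)$.

Let $w^*$ be the first window in which all opponents punish, or $M+1$ if there is none. Some opponent $k$ does not punish before $w^*$. Under (b) and (c), her script satisfies $v_i^{z_k}=v_i^B$. Indeed, if $i=j+1$ then $z_k=z_j=B$, and otherwise $v_i^G=v_i^B$. Hence
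$$\sum_{w<w^*}u_i(a_w)\le(w^*-1)v_i^B+M_0+1+|A|+N_k.$$

Let $Y$ be the sum, over the windows in which all opponents punish $i$, of $u_i(a_w)$ minus its conditional mean. Then $\mathbb E|Y|\le\sqrt M$, and each of those conditional means is at most $\underline v_i\le v_i^B$. By Step 4, under (a)–(c),
$$\sum_{w\le M}u_i(a_w)\le Mv_i^B+M_0+1+|A|+\sum_{k\ne i}N_k+|Y|.$$
The event that (a)–(c) fail contributes at most $o(M)$ to the expectation in (6). This proves (6), and hence the lemma. ∎
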